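\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf Graphs with chromatic number at least 59 induce $3k$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonamy, Charbit and Thomass\'e showed that some constant bounds the chromatic number of all graphs with no induced cycle of length divisible by three. We prove that 58 colors suffice. The proof is self-contained. Whether three colors suffice remains open.
\end{abstract}

\section{Introduction}

Forbidding all cycles of length divisible by three makes a graph easy to color. Chen and Saito~\cite{cs} proved that such a graph has a vertex of degree at most two, so three colors are enough. Much less is known when only the induced cycles are restricted, and degrees are then of no help, as complete bipartite graphs show. Following~\cite{bct}, we call the length modulo 3 of a path or cycle its {\it trinity}, and we say that $G$ is a {\it trinity graph} if none of its induced cycles has trinity 0. These graphs are also known as ternary graphs. They have no triangles.

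Interest in this class comes from conjectures of Kalai and Meshulam on the independence complex. The reduced Betti numbers of this complex add up to two for a cycle of trinity 0, and to one for any other cycle. Chudnovsky, Scott, Seymour and Spirkl~\cite{km} proved that in a trinity graph the numbers of even and odd stable sets differ by at most one. Zhang and Wu~\cite{zw} then showed that the sum of the reduced Betti numbers is at most one. Trinity graphs are therefore exactly the graphs in which this sum is at most one for every induced subgraph.

On the coloring side, Bonamy, Charbit and Thomass\'e~\cite{bct} proved that trinity graphs have bounded chromatic number. Scott and Seymour~\cite{ss} extended this to every residue and every modulus, for graphs of bounded clique number. Both theorems assert only the existence of a constant, and to our knowledge no numerical bound for trinity graphs has been published. It is suggested in~\cite{bct}, and raised again in~\cite{km}, that three colors may always be enough. This would be best possible because of $C_5$.

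In this paper we show that every trinity graph is 58-colorable (Theorem~\ref{final}). Hence every graph with chromatic number at least 59 has an induced subgraph whose independence complex has total reduced Betti number at least two. We do not settle the question of 3-colorability.

Our starting point is taken from~\cite{bct}. A chain of blocks that change the trinity of a path, grown inside one level of a breadth-first search, forces vertices of the previous level to have neighbors on the chain. Each pair of these vertices then has a type, 1 or 2. We also use two ideas from the work of Chudnovsky, Scott, Seymour and Spirkl on long odd holes~\cite{long}. One is their argument with active vertices, which lets us build each block at a small additive cost. The other is to sort the vertices of the previous level by the residue of a path reaching them from below. What is new is the rest of the argument. We define an auxiliary graph of conflicts on each of the three residue classes, prove that it is 3-colorable, and prove that each of its color classes dominates a bipartite graph. This replaces the shadows, the antishadows and the successive exclusions of subgraphs in~\cite{bct}.

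All graphs are finite and simple, and all congruences are modulo 3. The length of a path or cycle $L$ is written $|L|$. A set $X$ of vertices is {\it connected} if $G[X]$ is, and $\chi(X)$ stands for $\chi(G[X])$. A vertex {\it sees} $X$ if it has a neighbor in $X$. Two sets are {\it anticomplete} if they are disjoint and no edge joins them. An {\it $xy$-link through $Z$} is an induced $xy$-path whose internal vertices belong to $Z$. If $xy$ is an edge, then this edge is the only $xy$-link, and it is a link through every set. Given a root $r$, the {\it level} $N_i$ is the set of vertices at distance $i$ from $r$.

\section{Forks}

A {\it fork} from a vertex $s$ consists of an edge $uv$ and two induced paths $P_u,P_v$ of the same length, from $s$ to $u$ and from $s$ to $v$, such that $P_uv$ and $P_vu$ are also induced paths. We call $u,v$ the {\it tips}, and the other vertices form the {\it body}. Each tip is thus reached from $s$ by two induced paths of consecutive lengths. We identify a fork with its vertex set. It remains connected if we delete $s$, or one tip, or both tips.

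The proof of the next lemma adapts the argument of~\cite[Section~2]{long}.

\begin{lemma}\label{fork}
Let $H$ be a connected set in a triangle-free graph $G$, with $\chi(H)\geq 5$, and let $s\notin H$ see $H$. There are a fork $F\subseteq H\cup\{s\}$ from $s$, with tips $u,v$, and a connected set $X\subseteq H\setminus F$ such that $v$ sees $X$, the body is anticomplete to $X$, and $\chi(X)\geq\chi(H)-3$. If we only require $\chi(X)\geq\chi(H)-4$, we can moreover ensure that $u$ does not see $X$.
\end{lemma}

\begin{proof}
Let $c=\chi(H)-3$. List $H\cup\{s\}$ as $s_0=s,s_1,s_2,\dots$ by nondecreasing distance from $s$ in $G[H\cup\{s\}]$. For $h\in H$, let $\gamma(h)$ be the least index of a neighbor of $h$. The set $H_i=\{h\in H:\gamma(h)>i\}$ is anticomplete to $\{s_0,\dots,s_i\}$. Call $h$ {\it active} if it sees a connected subset of $H_{\gamma(h)}$ with chromatic number at least $c$.

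Let $C$ be a component of the set of inactive vertices of $H$, and let $i$ be the minimum of $\gamma$ on $C$. The set $C\setminus H_i$ is nonempty, and it is stable since it lies in $N(s_i)$. Every component of $C\cap H_i$ is seen by one of its vertices, and so has chromatic number at most $c-1$. Thus $\chi(C)\leq c$.

The set of active vertices therefore has chromatic number at least 3. In particular, some edge $uv$ joins two active vertices at the same distance from $s$. Say $\gamma(u)\leq\gamma(v)$, and let $X$ witness that $v$ is active. Take shortest paths from $s$ to $u$ and $v$ whose penultimate vertices are $s_{\gamma(u)}$ and $s_{\gamma(v)}$. As there is no triangle, they form a fork. Its body lies in $\{s_0,\dots,s_{\gamma(v)}\}$, and its tips are not in $H_{\gamma(v)}$. This proves the first statement.

For the second, let $X'$ be a component of $X\setminus N(u)$ with $\chi(X')\geq c-1$. If $v$ sees $X'$, we replace $X$ by $X'$. Otherwise $X'\neq X$, so some $x\in X\cap N(u)$ sees $X'$. Since $x$ is not adjacent to $v$, we can replace $X$ by $X'\cup\{x\}$ and exchange the names of the tips.
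\end{proof}

\section{Types and conflicts}\label{sec:setting}

From here until Section~\ref{sec:final}, we assume that $G$ is a connected trinity graph with a root $r$, that $k\geq 3$, and that $H$ is a connected subset of $N_k$ with $\chi(H)\geq 30$.

Let $B$ be the set of vertices of $N_{k-1}$ which see $H$. Choose $D\subseteq N_{k-2}$ minimal such that every vertex of $B$ sees $D$, and write $D_x=N(x)\cap D$ for $x\in B$. Fix $g_0\in D$. By minimality, there is $z_0\in B$ with $D_{z_0}=\{g_0\}$. Let $A=N_0\cup\dots\cup N_{k-3}$. For every two distinct vertices $g,g'$ of $D$, fix a $gg'$-link $U_{gg'}$ through $A$.

We apply Lemma~\ref{fork} three times, twice in its second form and then once in its first form. This gives connected sets $H\supseteq X_1\supseteq X_2\supseteq X$ and forks $F_i$ with tips $u_i,v_i$ as follows:
\begin{itemize}
\item $F_1\subseteq H\cup\{z_0\}$ is a fork from $z_0$, the set $F_1\setminus\{v_1\}$ is anticomplete to $X_1$, and $\chi(X_1)\geq 26$;
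\item $F_2\subseteq X_1\cup\{v_1\}$ is a fork from $v_1$, the set $F_2\setminus\{v_2\}$ is anticomplete to $X_2$, and $\chi(X_2)\geq 22$;
\item $F_3\subseteq X_2\cup\{v_2\}$ is a fork from $v_2$ disjoint from $X$, its body is anticomplete to $X$, the tip $v_3$ sees $X$, and $\chi(X)\geq 19$.
\end{itemize}
Our aim is to color $X$ with 18 colors. We set
\[
P=F_1\setminus\{v_1\},\qquad Q=(F_2\cup F_3)\setminus\{v_1,u_3,v_3\},\qquad O=A\cup D\cup P.
\]
The sets $P,Q,O$ are connected, and $O,Q,X$ are pairwise anticomplete. The vertex $v_1$ sees $P$ and $Q$ but not $X$. The only edge between $A\cup D$ and $H\cup\{z_0\}$ is $g_0z_0$.

Let $S$ be the set of vertices of $B$ which see $X$. Every vertex of $X$ sees $S$, and $z_0\notin S$. The first fact is the basic property of the trinity changing paths of~\cite{bct}.

\begin{fact}\label{rich}
Every vertex of $S$ sees $Q$.
\end{fact}

\begin{proof}
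Suppose that $x\in S$ does not. Take a shortest path from $x$ to $\{u_3,v_3\}$ with internal vertices in $X$. It ends at one tip. By minimality and the absence of triangles, the other tip sees no other vertex of this path. We extend the path to $v_1$ through $F_3$ and then $F_2$, with a choice of two consecutive lengths in each fork. We get $xv_1$-paths of all three trinities, with internal vertices in $X_1$ and with no chord except possibly $xv_1$. An $xv_1$-link through $O$ closes each of them into an induced cycle, and one of these cycles has trinity 0.
\end{proof}

So any two nonadjacent vertices $x,y$ of $S$ have links through each of $O,Q,X$. Two $xy$-links through anticomplete sets form an induced cycle, and hence their trinities do not add up to 0. If we pick one link through each of $O,Q,X$, at least two of them therefore have the same trinity $\tau\in\{1,2\}$. No link through any of the three sets then has trinity $-\tau$. As in~\cite{bct}, we call $\tau$ the {\it type} of $xy$, and we give type 1 to edges. We have shown the following.

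\begin{fact}\label{type}
Let $x,y\in S$ have type $\tau$. Every $xy$-link through $O$, $Q$ or $X$ has trinity $0$ or $\tau$, and trinity $0$ occurs for at most one of these three sets. In particular, there is an $xy$-link of trinity $\tau$ through $Q$ or $X$.
\end{fact}

If $xy$ has type 1, then $x$ and $y$ have no common neighbor in $O\cup Q\cup X$, and in particular $D_x\cap D_y=\emptyset$. When such a pair is nonadjacent, its {\it up-links} are the links $xU_{gg'}y$ with $g\in D_x$ and $g'\in D_y$. When it is adjacent, its only up-link is the edge $xy$.

We say that $x$ and $y$ {\it conflict} if $xy$ has type 1 and has an up-link of trinity 1. Adjacent vertices of $S$ conflict, and Fact~\ref{type} gives a second source of conflicts.

\begin{fact}\label{zero}
If $xy$ has type 1 and has a link of trinity $0$ through $Q$ or $X$, then $x$ and $y$ conflict.
\end{fact}

We will often consider three vertices of $S$ at once. A link between two of them is then {\it clear} if the third sees none of its internal vertices. A set $Z$ {\it serves} one of the three pairs if this pair has a clear link of trinity 1 through $Z$.

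\begin{fact}\label{clear}
Let $w,x,y$ be distinct vertices of $S$, and let $Z$ be a subset of $O$, $Q$ or $X$.
\begin{enumerate}
\item If $xy$ has type 1, then any shortest path from $w$ to $\{x,y\}$ with internal vertices in $Z$ is a clear link.
\item Suppose that all three pairs have type 1. Then their up-links are clear. Moreover, if each of $w,x,y$ has a link through $Z$ to one of the other two, then at least two pairs have clear links through $Z$.
\end{enumerate}
\end{fact}

\begin{proof}
In the first statement, only the last internal vertex of the path can see $\{x,y\}$, and it is not adjacent to both. In the second, the up-links are clear because $D_w,D_x,D_y$ are disjoint. By the first statement, each of the three vertices is an end of a clear link through $Z$, and this requires at least two pairs.
\end{proof}

\section{Routes}

List the vertices of $\{g_0\}\cup P\cup\{v_1\}\cup Q$ as $p_0,p_1,\dots$ so that every vertex other than $p_0$ has a neighbor earlier in the list. We start with $p_0=g_0$ and $p_1=z_0$, continue with the rest of $P$, then $v_1$, and end with $Q$. Every set $\{p_1,\dots,p_i\}$ is connected, and no $p_i$ sees $X$.

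The {\it rank} $t(x)$ of $x\in S$ is the least $i$ such that $x$ is adjacent to $p_i$. It exists by Fact~\ref{rich}. We say that $y$ {\it precedes} $x$ if $t(y)<t(x)$, and that $x$ is {\it early} if $p_{t(x)}\in P\cup\{g_0\}$.

For each $x\in S$ we choose a $g_0x$-link $R_x$ through $\{p_1,\dots,p_{t(x)}\}$, called the {\it route} of $x$. If $t(x)>0$ and $g\in D_x$, then $R_x$, the edge $xg$ and $U_{gg_0}$ form an induced cycle $C_{x,g}$. We call $x$ {\it bad} if $t(x)>0$ and $C_{x,g}$ has trinity 1 for every $g\in D_x$. Otherwise $x$ is {\it good}.

Suppose that $x$ is not early. Take a $v_1x$-link through $Q\cap\{p_1,\dots,p_{t(x)}\}$, and extend it to $g_0$ using either of the two $z_0v_1$-paths of $F_1$. For a fixed $g\in D_x$, the two resulting cycles have consecutive lengths, so one of them has trinity 2. We choose $R_x$ accordingly. With this choice, {\it every bad vertex is early}.

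The trinities of the routes partition $S$ into three {\it classes}. From here until Section~\ref{sec:final}, $K$ denotes one of them. Within a class, the route of one vertex can be traded for the route of another.

\begin{lemma}\label{close}
Let $x,y\in K$ be distinct, and let $g\in D_x$. Let $L$ be an induced $yx$-path with vertices in $S\cup X$, or in $S\cup Q\cup X$ if $y$ is early. Suppose that $y$ precedes all other vertices of $L$ in $S$, and that $x$ is the only neighbor of $g$ on $L$. Then $|C_{x,g}|+|L|\not\equiv 0$.
\end{lemma}

\begin{proof}
The hypotheses make $R_y\setminus y$ anticomplete to $L\setminus y$. Hence $R_y$, $L$, the edge $xg$ and $U_{gg_0}$ form an induced cycle. As $|R_y|\equiv|R_x|$, its length is congruent to $|C_{x,g}|+|L|$.
\end{proof}

\begin{corollary}\label{order}
Let $x,y\in K$, where $y$ precedes $x$.
\begin{enumerate}
\item If $xy$ has a link of trinity 1 through $X$, or if $y$ is early and $xy$ has type 1, then $x$ is bad. In particular, both vertices are early.
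\item If $x$ is bad and $xy$ has type 2, then $D_x\subseteq D_y$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first statement, $xy$ has type 1, so $D_x\cap D_y=\emptyset$. Apply Lemma~\ref{close} to the given link, or to the link of trinity 1 provided by Fact~\ref{type}. It shows that no $C_{x,g}$ has trinity 2.

In the second statement, $y$ is early because $x$ is. There is an $xy$-link of trinity 2 through $Q$ or $X$, and any $g\in D_x\setminus D_y$ would contradict Lemma~\ref{close}.
\end{proof}

Vertices of rank 0 need some care because of the edge $g_0z_0$.

\begin{fact}\label{rankzero}
Let $w,x\in K$ be early vertices such that $t(w)=0$ and $wx$ has type 1. Then $w$ and $x$ conflict, and they have a link through $\{p_2,\dots,p_{t(x)}\}$.
\end{fact}

\begin{proof}
We have $t(x)>0$ since $D_w\cap D_x=\emptyset$, so $x$ is bad. Also $|R_x|\equiv|R_w|=1$. For $g\in D_x$, this gives $|U_{g_0g}|+2\equiv|C_{x,g}|\equiv 1$, so $w$ and $x$ conflict.

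The path $wR_x$ has trinity 2, and hence is not induced by Fact~\ref{type}. Thus $w$ sees $R_x\setminus g_0$. It is not adjacent to $z_0$, as there is no triangle. We obtain the link by following $R_x$ from the last neighbor of $w$.
\end{proof}

\section{Excluding odd cycles}

We now reduce the coloring of $X$ to a coloring problem on $S$.

\begin{theorem}\label{bipartite}
If $T\subseteq K$ contains no two conflicting early vertices, then the vertices of $X$ which see $T$ induce a bipartite graph.
\end{theorem}

\begin{proof}
Suppose that two vertices of $T$ have a link of trinity 1 through $X$. Their ranks differ, since a common neighbor $p_i$ would close an induced cycle of trinity 0. By Corollary~\ref{order}, both are early and the one of larger rank is bad. As adjacent vertices conflict, it follows that $T$ is stable.

Suppose now that $h_1\dots h_n$ is an induced odd cycle in $X$ for which every set $T_i=N(h_i)\cap T$ is nonempty. Indices are taken modulo $n$.

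We claim that $T_{i-1}$ and $T_{i+1}$ are incomparable under inclusion for some $i$. If not, choose $i$ with $T_i$ of minimum size, so that $T_i\subseteq T_{i-2}\cap T_{i+2}$. Pick $a\in T_i$ and $b\in T_{i-1}\cap T_{i+1}$. If $n=5$, then $ah_{i-2}h_{i+2}$ is a triangle. If $n\geq 7$, then $ah_{i-2}h_{i-1}bh_{i+1}h_{i+2}$ is an induced 6-cycle. This proves the claim.

We may thus pick $x\in T_1\setminus T_3$ and $y\in T_3\setminus T_1$. The link $xh_1h_2h_3y$ has trinity 1, so $xy$ has type 1 and both vertices are early. By symmetry, we may assume that $y$ precedes $x$, and then $x$ is bad.

Let $b\in T_2$. The links $bh_2h_1x$ and $bh_2h_3y$ have trinity 0. If $bx$ had type 1, then $b$ would be early by Corollary~\ref{order}, and it would conflict with $x$ by Fact~\ref{zero}. So $bx$ has type 2, and likewise $by$ has type 2.

Let $g\in D_x$. We show that $b$ is adjacent to $g$. If $b$ precedes $x$, this follows from Corollary~\ref{order}. Otherwise $y$ precedes both $b$ and $x$. By Fact~\ref{clear}, there is a clear link through $Q$ from $b$ to one of $x,y$, and by Fact~\ref{type} it has trinity 2. Together with the link of length 3 from $b$ to the other one, it forms an induced $yx$-path of trinity 2. By Lemma~\ref{close}, $g$ has a neighbor other than $x$ on this path. That neighbor can only be $b$.

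Finally, let $g'\in D_y$. If $b$ is adjacent to $g'$, then $b$ and $U_{gg'}$ form an induced cycle of length $|U_{gg'}|+2$. If not, then $bU_{gg'}yh_3h_2$ is an induced cycle of length $|U_{gg'}|+5$. In both cases the up-link $xU_{gg'}y$ does not have trinity 0. So $x$ and $y$ conflict, a contradiction.
\end{proof}

\section{Coloring the conflicts}

Let $\Lambda$ be the graph on the early vertices of $K$ whose edges are the conflicting pairs. Two early vertices of equal rank have a common neighbor in $O$, and hence have type 2. So the ends of an edge of $\Lambda$ have different ranks, and the end of larger rank is bad by Corollary~\ref{order}. We need three lemmas on triples of vertices.

\begin{lemma}\label{triangle}
Let $w,y,x$ be distinct vertices of $\Lambda$. If $w$ and $y$ both precede $x$ and both conflict with $x$, then $wy$ has type 2.
\end{lemma}

\begin{proof}
Suppose not. Then all three pairs have type 1, and we may assume that $w$ precedes $y$. We define four {\it sides}:
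\[
\begin{array}{lllll}
A\cup (D\setminus\{g_0\}), & P, & Q, & X & \quad\text{if } t(w)>0,\\[2pt]
A\cup D, & P\setminus\{z_0\}, & Q, & X & \quad\text{if } t(w)=0.
\end{array}
\]
The sides are pairwise anticomplete, so each pair has links of trinity 0 through at most one side. All its other links through a side have trinity 1. The up-links of the three pairs go through the first side. For every side, at least two pairs have clear links through it. This follows from Fact~\ref{clear}, together with Fact~\ref{rankzero} for the side $P\setminus\{z_0\}$.

We check Hall's condition for assigning to the three pairs distinct sides which serve them.
\begin{itemize}
\item The first side serves $wx$ and $yx$. If $t(w)=0$, it also serves $wy$, by Fact~\ref{rankzero}. If $t(w)>0$, then $wy$ has a clear up-link and a clear link through $\{p_1,\dots,p_{t(y)}\}\subseteq P$, and one of these has trinity 1. So every pair is served.
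\item Given two pairs, every side carries a clear link for one of them. At most two sides carry links of trinity 0 for these pairs, so at least two sides serve one of them.
\item A side which serves no pair carries links of trinity 0 for two pairs. There is at most one such side, so at least three sides serve some pair.
\end{itemize}
The three pairs therefore have clear links of trinity 1 through three different sides. Their union is an induced cycle of trinity 0, a contradiction.
\end{proof}

\begin{lemma}\label{earlier}
Let $w,y,x\in K$ with $t(w)<t(y)<t(x)$. Suppose that $y$ and $x$ are bad and conflict, and that $wy$ and $wx$ have type 1. Then $w$ conflicts with $y$, and neither $wy$ nor $yx$ is an edge of $G$.
\end{lemma}

\begin{proof}
All three vertices are early. Suppose that $Q$ serves one pair and $X$ serves a different one. The two links form a path $L$ of trinity 2 between the vertices of the third pair, and only this pair can be a chord. If it is, we have an induced cycle of trinity 0. So $L$ is induced. If its ends are $y$ and $x$, an up-link of trinity 1 closes it into an induced cycle of trinity 0. Otherwise $L$ goes from $w$ to a bad vertex. Since $D_w,D_y,D_x$ are disjoint, this contradicts Lemma~\ref{close}.

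It follows that at least two pairs have a link of trinity 0 through $Q$ or $X$. Indeed, otherwise Facts~\ref{type} and~\ref{clear} would show that one of $Q,X$ serves two pairs and the other serves at least one. Any pair with such a link is nonadjacent, and conflicts by Fact~\ref{zero}. By Lemma~\ref{triangle}, $w$ does not conflict with $x$. So these two pairs are $wy$ and $yx$.
\end{proof}

\begin{lemma}\label{tie}
Let $y,z\in K$ be bad vertices of equal rank, and let $w\in K$ precede them. Suppose that $wz$ has type 2 and $wy$ has type 1. Then $wy$ is an edge of $G$, and no vertex of $K$ preceding $y$ and $z$ has type 2 with both.
\end{lemma}

\begin{proof}
By Corollary~\ref{order} we have $D_z\subseteq D_w$, and $D_w$ is disjoint from $D_y$. Let $g\in D_z$ and $g'\in D_y$, and put $m=|U_{gg'}|+2$. Since $zy$ has type 2, the link $zU_{gg'}y$ shows that $m\not\equiv 1$. The path $wU_{gg'}y$ either is a link of a pair of type 1, or forms an induced cycle with the edge $wy$. In both cases $m\not\equiv 2$. Hence $m\equiv 0$.

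No vertex of $S$ is therefore adjacent to both $g$ and $g'$. By Corollary~\ref{order}, this gives the second conclusion.

Suppose that $wy$ is not an edge, and let $t=t(y)$. There is a $wy$-link $L$ through $\{p_1,\dots,p_t\}$, by connectedness if $t(w)>0$ and by Fact~\ref{rankzero} otherwise. Both $y$ and $z$ have $p_t$ as their only neighbor in this set, so replacing $y$ by $z$ in $L$ gives a $wz$-link of the same length. As $wy$ and $wz$ have different types, $L$ has trinity 0. Since $g,g'\neq g_0$, the links $L$ and $wU_{gg'}y$ form an induced cycle of trinity 0, a contradiction.
\end{proof}

\begin{theorem}\label{three}
The graph $\Lambda$ is 3-colorable.
\end{theorem}

\begin{proof}
Call a set {\it free} if it is stable in $\Lambda$. Call $x$ a {\it successor} of $y$ if $xy$ is an edge of $\Lambda$ and $y$ precedes $x$. Successors are bad. If no bad vertex has a successor, then the good and the bad vertices of $\Lambda$ form two free sets. Otherwise, let $t$ be the largest rank of a bad vertex with a successor. We partition the vertices of $\Lambda$ into four sets:
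\begin{itemize}
\item the set $W$ of vertices of rank less than $t$;
\item the set $Y$ of bad vertices of rank $t$ which have a successor;
\item the set $J$ of all other bad vertices of rank at least $t$;
\item the set $M$ of good vertices of rank at least $t$.
\end{itemize}
Every edge of $\Lambda$ with no end in $W$ joins a vertex of $Y\cup M$ to a successor in $J$. No edge of $\Lambda$ joins $W$ to $M$.

For $y\in Y$, let $W_y$ be the set of vertices of $W$ which have type 2 with $y$. We claim that $W_y$ and $W\setminus W_y$ are both free. By Corollary~\ref{order}, every vertex of $W_y$ is adjacent to all of $D_y$, so $W_y$ is free.

Suppose that $w,w'\in W\setminus W_y$ conflict, and let $x$ be a successor of $y$. Since $D_w$ and $D_{w'}$ cannot both contain $D_x$, we may assume that $wx$ has type 1. By Lemma~\ref{earlier}, $w$ conflicts with $y$, and $yx$ is not an edge of $G$. If $w'x$ has type 1, then $w'$ conflicts with $y$ by the same lemma. If $w'x$ has type 2, then $D_x\subseteq D_{w'}$, and an up-link $yU_{gg'}x$ of trinity 1 again shows that $w'$ conflicts with $y$. So both $w$ and $w'$ conflict with $y$, contrary to Lemma~\ref{triangle}. This proves the claim.

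Let $W^*$ be the union of the sets $W\setminus W_y$ over $y\in Y$. If $W^*$ is free, we color $\Lambda$ with the three free sets
\[
J,\qquad W^*\cup M,\qquad (W\setminus W^*)\cup Y.
\]

Assume now that $w_1,w_2\in W^*$ conflict. By the claim, each $W_y$ contains exactly one of $w_1,w_2$, and by the definition of $W^*$ both possibilities occur. By Lemma~\ref{tie}, any two of the sets $W_y$ are equal or disjoint. So these sets take exactly two values, say $W_1\ni w_1$ and $W_2\ni w_2$. Let $Y_i=\{y\in Y:W_y=W_i\}$, and let $J_i\subseteq J$ be the set of successors of vertices of $Y_i$.

Let $w\in W_1$, and let $x$ be a successor of some $y\in Y_2$. By Lemma~\ref{tie}, $wy$ is an edge of $G$. Lemma~\ref{earlier} then shows that $wx$ has type 2, and hence $D_x\subseteq D_w$. In particular, no vertex of $W_1$ conflicts with a vertex of $J_2$, and $D_x\subseteq D_{w_1}$ for all $x\in J_2$. Symmetrically, $D_x\subseteq D_{w_2}$ for all $x\in J_1$. Since $D_{w_1}$ and $D_{w_2}$ are disjoint, so are $J_1$ and $J_2$. We color $\Lambda$ with the three free sets
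\[
W_1\cup Y_1\cup J_2,\qquad Y_2\cup(J\setminus J_2),\qquad (W\setminus W_1)\cup M.\qedhere
\]
\end{proof}

\section{Trinity graphs are 58-colorable}\label{sec:final}

\begin{theorem}\label{final}
Every graph with no induced cycle of length divisible by three has chromatic number at most 58.
\end{theorem}

\begin{proof}
Let $G$ be a trinity graph, which we may assume connected. Attach a pendant path of length two to some vertex, and take its free end as the root. This creates no cycle, and each of $N_0,N_1,N_2$ is now a single vertex. It suffices to show that every level is 29-colorable, since we can then use one set of 29 colors on the even levels and another on the odd levels.

Suppose that some level $N_k$ has a component $H$ with $\chi(H)\geq 30$. Then $k\geq 3$, and Section~\ref{sec:setting} provides sets $X$ and $S$ such that $\chi(X)\geq 19$ and every vertex of $X$ sees $S$. By Theorem~\ref{three}, each of the three classes of $S$ splits into three parts containing no two conflicting early vertices; the vertices which are not early can be placed arbitrarily. By Theorem~\ref{bipartite}, the neighbors in $X$ of each of these nine parts induce a bipartite graph. Thus $\chi(X)\leq 18$, a contradiction.
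\end{proof}

\end{document}
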